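\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\bk}{\bar{k}}
\newcommand{\Hb}{\overline{H}{}^{3}_{nr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

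\begin{document}

\title[Unramified cohomology of del Pezzo surfaces]
{Unramified cohomology of degree 3: zero-cycles and del Pezzo surfaces of degree at least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soit $X$ une surface de del Pezzo de degr\'e $\geq 5$ en caract\'eristique nulle.
Un court argument de cohomologie \'etale prouve que toute classe de $H^3_{nr}(X,\QZ(2))$
est constante si l'indice de $X$ n'est pas $4$. En indice $4$, nous donnons un crit\`ere exact.
Ceci simplifie et corrige un th\'eor\`eme de Y.~Cao, dont l'\'enonc\'e est mis en d\'efaut par la
restriction de Weil d'une conique.

\medskip
Let $X$ be a del Pezzo surface of degree $\geq 5$ in characteristic zero.
A short argument in \'etale cohomology proves that every class in $H^3_{nr}(X,\QZ(2))$ is
constant if the index of $X$ is not $4$. For index $4$ we give an exact criterion.
This simplifies and corrects a theorem of Y.~Cao, which is false as stated:
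the Weil restriction of a conic gives a counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of characteristic $0$, with algebraic closure $\bk$ and absolute
Galois group $\Gamma_k$. Let $X$ be a smooth, geometrically integral $k$-variety.
The \emph{unramified cohomology} group $H^3_{nr}(X,\QZ(2))$ consists of the classes in
$H^3(k(X),\QZ(2))$ whose residues along all prime divisors of $X$ vanish. By \cite{BO}, it is also
the group of global sections of the Zariski sheaf $\mathcal{H}^3(\QZ(2))$. Put
$$\Hb(X):=\Coker\big(H^3(k,\QZ(2))\to H^3_{nr}(X,\QZ(2))\big).$$
For proper $X$, this group depends only on $k(X)/k$, and it vanishes if $X$ is $k$-rational
\cite[Thm.~4.1.1 and Prop.~4.1.4]{CT95}. It also vanishes for conics, by work of Suslin, and
for all quadrics other than Albert quadrics, by work of Kahn, Rost and Sujatha \cite{KRS}.

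Write $I(X)$ for the \emph{index} of $X$, the least positive degree of a zero-cycle.
The main theorem of Cao \cite[Th\'eor\`eme 1.1]{Cao} states that $\Hb(X)=0$ for every del Pezzo
surface of degree $\geq 5$, with the possible exception of \emph{products of two conics} of index $4$.
That statement cannot be proved as it stands, because its list of exceptions is incomplete.
We prove the following corrected form (Theorem \ref{main}), which determines the group in every case.

\begin{thm}\label{intro}
Let $X$ be a del Pezzo surface of degree $\geq 5$ over $k$.

(1) One has $\Hb(X)=0$, unless $\deg(X)=8$ and $I(X)=4$.

(2) Suppose that $\deg(X)=8$ and $I(X)=4$, and let $\theta_X\in H^4(k,\QZ(2))$ be the class
defined in Proposition \ref{theta}. Then $\Hb(X)\cong\BZ/2$ if $\theta_X=0$, and $\Hb(X)=0$ otherwise.
For a product of conics $C_1\times C_2$, the class $\theta_X$ is the image of $[C_1]\cup[C_2]$.
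\end{thm}

The only surfaces covered by Cao's statement and not by (1) are the Weil restrictions $R_{K/k}C$ of
index $4$, where $C$ is a conic over a quadratic extension $K$ of $k$. For these, (2) says exactly
when his conclusion holds. Example \ref{counter} gives one with $\Hb(X)\cong \BZ/2$.
The appendix locates the faulty step of \cite{Cao}. The applications made there to $C_2$ fields and to the
integral Hodge conjecture remain valid (Corollary \ref{six}).

\medskip

Cao works with the motivic complex $\BZ(2)$. He uses Kahn's spectral sequence for geometrically
cellular varieties \cite{Ka99,Ka10}, with its products and transfers, and he needs the value of one
differential for each of three types of surface. Our proof of (1) uses neither motivic cohomology nor the
Merkurjev--Suslin theorem, and it treats the three types at once. First, Kummer theory identifies $\Hb(X)$
with the kernel of the cycle map on $CH^2(X)\otimes\QZ$ (Theorem \ref{kernel}). Next, if $z\otimes\frac1n$ lies in this
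kernel, the projection formula shows that $\deg(z)/n$ kills every Brauer class split by $X$
(Proposition \ref{key}). So for a form of $\BP^2$ or $\BP^1\times\BP^1$ without rational points, the order of
$\Hb(X)$ is a \emph{proper} divisor of $I(X)$, and $I(X)\leq 4$. Section \ref{forms} is needed only for (2).

Comparing the Bloch--Ogus and Hochschild--Serre spectral sequences is a standard method; see
\cite{KRS} and, for the link with cycles of codimension $2$, \cite{CTK}. Corestrictions of cup products,
as in the proof of Theorem \ref{kernel}, occur in Peyre's work on flag varieties \cite{Pe}.
Proposition \ref{key} refines the classical fact that the index kills the Brauer classes split by $X$.
The reduction from degree $6$ to degrees $8$ and $9$ is taken from \cite{Cao}, and our counterexample is
obtained by descending a variant of his Example 5.4.

\medskip

The first step also recovers the other theorem of Cao's introduction (see Theorem \ref{torsor}).

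\begin{thm}[{\cite[Th\'eor\`eme 1.2]{Cao}}]
If $\CT^c$ is a smooth compactification of a universal torsor over a smooth, projective,
geometrically rational $k$-surface, then $\Hb(\CT^c)$ is finite.
\end{thm}

Cohomology is \'etale, and $\pi$ denotes the structure morphism of a variety.
We identify $\BZ/n(j)=\mu_n^{\otimes j}$ with the $n$-torsion of $\QZ(j)$, and write $\iota$ for the maps
induced by this inclusion. The cycle maps are $\cl_n\colon CH^i(X)\to H^{2i}(X,\BZ/n(i))$, and we put
$\cl(z\otimes\frac1n)=\iota\cl_n(z)$. The Brauer class of a Severi--Brauer variety $V$ is written $[V]$.
For a conic we view it in $H^2(k,\BZ/2)$.

\section{Cellular varieties and the cycle map}

\begin{defi}
A $\bk$-variety is \emph{cellular} if it has a finite filtration by closed subsets whose successive
differences are affine spaces. A $k$-variety $X$ is \emph{geometrically cellular} if $X_{\bk}$ is cellular.
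\end{defi}

Let $X$ be smooth, proper, geometrically integral and geometrically cellular.
Then the groups $CH^i(X_{\bk})$ are free of finite rank, the cohomology of $X_{\bk}$ vanishes in odd degrees,
and $CH^i(X_{\bk})/n\cong H^{2i}(X_{\bk},\BZ/n(i))$ (see \cite[Examples 1.9.1 and 19.1.11]{Ful84}).
For Theorem \ref{intro} we need this only when $X_{\bk}$ is $\BP^2$ or $\BP^1\times\BP^1$.

We use two exact sequences. The first, due to Bloch and Ogus \cite[\S\S6--7]{BO}, holds for any smooth variety:
\begin{equation}\label{BO}
H^3(X,\QZ(2))\to H^3_{nr}(X,\QZ(2))\to CH^2(X)\otimes\QZ\xrightarrow{\ \cl\ }H^4(X,\QZ(2)).
\end{equation}
For the second, let $A$ be $\BZ/n$ or $\QZ$, and let $H^4(X,A(2))^0$ be the kernel of restriction to $X_{\bk}$.
The odd rows of the Hochschild--Serre spectral sequence vanish, so the sequence
\begin{equation}\label{HS}
\begin{split}
&H^3(k,A(2))\to H^3(X,A(2))\xrightarrow{\ \rho\ }H^1(k,\Pic(X_{\bk})\otimes A(1))\\
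&\qquad\to H^4(k,A(2))\to H^4(X,A(2))^0\to H^2(k,\Pic(X_{\bk})\otimes A(1))
\end{split}
\end{equation}
is exact. It is compatible with restriction and corestriction.

\begin{thm}\label{kernel}
Let $X$ be as above, and suppose that $\Gamma_k$ permutes a basis of $\Pic(X_{\bk})$. Then
$$\Hb(X)\cong\Ker\big(\cl\colon CH^2(X)\otimes\QZ\to H^4(X,\QZ(2))\big),$$
and $\pi^*\colon H^4(k,\QZ(2))\to H^4(X,\QZ(2))$ is injective.
\end{thm}

\begin{proof}
Take $A=\QZ$. By Shapiro's lemma, the target of $\rho$ is generated by the classes $\Cores_{L/k}(a\cup\ell)$,
where $\ell$ is a basis element, $\Gamma_L$ is its stabilizer, and
$$a\in H^1(L,\QZ(1))=L^\times\otimes\QZ.$$
For some $m\geq1$, the class $m\ell$ comes from a divisor $D$ on $X_L$. Since $L^\times\otimes\QZ$ is divisible, we can write
$a=m\,\iota(b)$ with $b\in H^1(L,\BZ/n(1))$ for some $n$. Then $\rho$ sends
$$\Cores_{L/k}\iota\big(\pi^*b\cup\cl_n(D)\big)\in H^3(X,\QZ(2))$$
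to $\Cores_{L/k}(a\cup\ell)$. The displayed class is supported on the image of $D$, so it vanishes in $H^3(k(X),\QZ(2))$.

By \eqref{HS}, it follows that $H^3(X,\QZ(2))$ is generated by constant classes and by classes that vanish at the generic point.
Its image in $H^3_{nr}(X,\QZ(2))$ is thus that of $H^3(k,\QZ(2))$, and \eqref{BO} gives the first assertion.
We have also shown that $\rho$ is onto, which gives the second.
\end{proof}

The next result is \cite[Th\'eor\`eme 2.7]{Cao}. It is not used in the rest of the paper.
The geometric part of the proof is Cao's.

\begin{thm}\label{torsor}
Let $X$ be a smooth, projective, geometrically integral and geometrically cellular $k$-variety, for instance a smooth, projective,
geometrically rational surface. Then $\Hb(\CT^c)$ is finite for every smooth compactification $\CT^c$ of a universal torsor $\CT\to X$.
\end{thm}

\begin{proof}
Over $\bk$, a smooth projective rational surface arises by blowing up points from $\BP^2$ or from a Hirzebruch surface,
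and these are cellular. Blowing up a point replaces the cell $\BA^r$ that contains it by two cells, $\BA^r$ and $\BA^1$.
So all such surfaces are cellular.

Let $S$ be the structure torus of $\CT$, and let $S^c$ be a smooth projective equivariant compactification of $S$ \cite[Cor.~1]{CTHS}.
By birational invariance we may replace $\CT^c$ by $Y=\CT\times^SS^c$. The toric variety $S^c_{\bk}$ is cellular
\cite[\S5.2]{Ful93}, and $\CT_{\bk}$ is trivial over each cell of $X_{\bk}$. Hence $Y_{\bk}$ is cellular.
Moreover $\Pic(Y_{\bk})$ is a permutation module \cite[Thm.~2.1.2]{CTS}, so Theorem \ref{kernel} applies to $Y$.

Let $M$ be the image of $CH^2(Y)$ in the lattice $CH^2(Y_{\bk})$. The kernel of $CH^2(Y)\to M$ is torsion, so
$CH^2(Y)\otimes\QZ=M\otimes\QZ$. Therefore $\Ker(\cl)$ is contained in
$$\Ker\big(M\otimes\QZ\to CH^2(Y_{\bk})\otimes\QZ\big)\cong\big(CH^2(Y_{\bk})/M\big)_{\mathrm{tors}},$$
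which is finite.
\end{proof}

We now bound $\Ker(\cl)$ when $X$ is any smooth, projective, geometrically integral \emph{surface}.
For $A=\BZ/n$ or $\QZ$ there are trace maps \cite[Exp.~XVIII]{SGA4}
$$\pi_*\colon H^{i+4}(X,A(j+2))\to H^i(k,A(j)).$$
They commute with $\iota$, satisfy the projection formula, and send $\cl_n(z)$ to $\deg(z)$ modulo $n$.
For a divisor $D$, cup product with $\cl_n(D)$ defines a map
$$H^i(X,\BZ/n(j))\to H^{i+2}(X,\BZ/n(j+1)),\qquad u\mapsto u\cdot D.$$
These maps commute with the inclusions $\BZ/n\subset\BZ/mn$. In the limit they define $u\cdot D$ for coefficients $\QZ(j)$, and
$\iota(u\cdot D)=\iota(u)\cdot D$.

\begin{prop}\label{key}
Let $z$ be a zero-cycle on the surface $X$, and suppose that $\cl(z\otimes\frac1n)=0$. Then $d=\deg(z)/n$ is an integer,
and $d$ kills $\Ker(\Br(L)\to\Br(X_L))$ for every field extension $L/k$.
\end{prop}

\begin{proof}
Applying $\pi_*$ gives $d=0$ in $\QZ$, so $d$ is an integer. The hypothesis persists over $L$, so we may assume $L=k$.

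Let $\beta\in\Br(k)[m]=H^2(k,\BZ/m(1))$ vanish in $\Br(X)$. By the Kummer sequence, $\pi^*\beta=\cl_m(D)$ for some divisor $D$.
The class $\cl(z\otimes\frac1{mn})$ is killed by $m$. By the sequence
$0\to\BZ/m(2)\to\QZ(2)\xrightarrow{m}\QZ(2)\to0$, there is a class $u\in H^4(X,\BZ/m(2))$ with
$$\iota(u)=\cl(z\otimes\tfrac1{mn}).$$
Taking traces gives $\iota(\pi_*u)=d/m$ in $\QZ$, that is, $\pi_*u=d$ in $\BZ/m$. By the projection formula,
$d\beta=\pi_*(u\cup\pi^*\beta)=\pi_*(u\cdot D)$. Hence
$$\iota(d\beta)=\pi_*\big(\iota(u)\cdot D\big)=\pi_*\cl\big((z\cdot D)\otimes\tfrac1{mn}\big)=0,$$
because $z\cdot D$ lies in $CH^3(X)=0$. On $H^2(k,\BZ/m(1))$, the map $\iota$ is the inclusion
$\Br(k)[m]\subset\Br(k)$. So $d\beta=0$.
\end{proof}

\section{Del Pezzo surfaces of degree at least 5}

Let $X$ be a \emph{del Pezzo surface}: it is smooth, projective and geometrically integral, with $-K_X$ ample.
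The zero-cycles $K_X^2$ and $c_2(T_X)$ have degrees $\deg(X)$ and $12-\deg(X)$, by definition and by Noether's formula respectively. Hence
\begin{equation}\label{index}
I(X)\ \text{ divides }\ \gcd(\deg(X),12).
\end{equation}

We need the following classical facts, which go back to Ch\^atelet, Enriques, Manin and Swinnerton-Dyer.
See \cite[\S2]{VA}, and \cite[Lemma 2.1]{Tr} for (3).

\begin{thm}\label{classical}
Let $X$ be a del Pezzo surface of degree $\geq5$ over $k$.

(1) If $X$ has a $k$-point, it is $k$-rational.

(2) If $X$ has no $k$-point, then it has degree $6$, or it is a twisted form of $\BP^1\times\BP^1$ (degree $8$) or of $\BP^2$ (degree $9$).

(3) Let $X$ be a twisted form of $\BP^1\times\BP^1$. If $\Gamma_k$ fixes the two rulings, then $X$ is a product of two conics.
Otherwise $X\cong R_{K/k}C$ for a quadratic field extension $K/k$ and a conic $C$ over $K$. In that case
$X_K\cong C\times_KC^\sigma$, where $\sigma$ generates $\Gal(K/k)$.
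\end{thm}

\begin{lem}\label{brauer}
Let $X$ be a twisted form of $\BP^2$ or $\BP^1\times\BP^1$ with $X(k)=\emptyset$. Then $\Br(L)\to\Br(X_L)$ has non-zero kernel
for some extension $L/k$.
\end{lem}

\begin{proof}
For some $L$, the surface $X_L$ maps to a Severi--Brauer variety $V$ over $L$ with $V(L)=\emptyset$.
Indeed, for a form of $\BP^2$ take $V=X$; for a product of conics take a factor without $k$-points; for $R_{K/k}C$ take
$L=K$ and $V=C$, noting that $C(K)=X(k)$. By Ch\^atelet's theorem \cite[Thm.~5.1.3]{GS}, $[V]$ is non-zero and vanishes over $L(V)$.
So it vanishes in $\Br(V)\subset\Br(L(V))$, and hence in $\Br(X_L)$.
\end{proof}

\begin{prop}\label{proper}
Let $X$ be as in Lemma \ref{brauer}, and let $z$ be a zero-cycle of degree $I(X)$. Then
$$\Hb(X)\cong\{r\in\QZ:\ \cl(z\otimes r)=0\}.$$
This group is cyclic, and its order is a proper divisor of $I(X)$.
\end{prop}

\begin{proof}
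The class of a line, or the classes of the two rulings, form a basis of $\Pic(X_{\bk})$ permuted by $\Gamma_k$.
Zero-cycles of degree $0$ vanish in $CH^2(X_{\bk})=\BZ$, so they are torsion in $CH^2(X)$. Thus $r\mapsto z\otimes r$ is an
isomorphism $\QZ\to CH^2(X)\otimes\QZ$, and Theorem \ref{kernel} gives the formula.
If $\frac1n$ lies in the group on the right, then $I(X)/n$ is an integer by Proposition \ref{key}.
This integer kills the non-zero kernel of Lemma \ref{brauer}, so it is not $1$.
\end{proof}

\section{Twisted forms of \texorpdfstring{$\BP^1\times\BP^1$}{P1 x P1}}\label{forms}

Proposition \ref{proper} leaves one question open: when $I(X)=4$, does $\cl(z\otimes\frac12)$ vanish?
To answer it we work with coefficients $\BZ/2$, whose twists are all trivial. We begin with a well-known fact.

\begin{lem}\label{conic}
For a smooth conic $C$ over $k$, one has $\cl_2(c_1(T_C))=\pi^*[C]$ in $H^2(C,\BZ/2)$.
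\end{lem}

\begin{proof}
If $C\cong\BP^1$, both sides vanish. Otherwise $c_1(T_C)$, which has degree $2$, generates $\Pic(C)$. By the Kummer sequence,
$\cl_2(c_1(T_C))$ is then the only non-zero element in the kernel of $H^2(C,\BZ/2)\to\Br(C)$.
The class $\pi^*[C]$ lies in this kernel. It is non-zero, since $H^1(C_{\bk},\BZ/2)=0$ implies that $\pi^*$ is injective on $H^2(k,\BZ/2)$.
\end{proof}

\begin{prop}\label{theta}
Let $X$ be a twisted form of $\BP^1\times\BP^1$. There is a unique $\theta_X\in H^4(k,\QZ(2))$ such that
$$\cl\big(c_2(T_X)\otimes\tfrac12\big)=\pi^*\theta_X.$$
If $X=C_1\times C_2$, then $\theta_X=\iota([C_1]\cup[C_2])$.
\end{prop}

\begin{proof}
Uniqueness follows from Theorem \ref{kernel}. For existence, we show that $c=\cl_2(c_2(T_X))$ comes from $H^4(k,\BZ/2)$.

If $X=C_1\times C_2$, then $c_2(T_X)=c_1(T_{C_1})\times c_1(T_{C_2})$, and Lemma \ref{conic} gives $c=\pi^*([C_1]\cup[C_2])$.

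Let $X=R_{K/k}C$. Since $c_2(T_X)$ has degree $4$, the class $c$ vanishes over $\bk$. By \eqref{HS}, it suffices to show that its image in
$H^2(k,\Pic(X_{\bk})/2)$ is zero. By the product case, this image vanishes over $K$. Now $\Pic(X_{\bk})/2\cong(\BZ/2)[\Gal(K/k)]$, and the restriction map
$$H^2(k,\Pic(X_{\bk})/2)\to H^2(K,\Pic(X_{\bk})/2)=H^2(K,\BZ/2)\oplus H^2(K,\BZ/2)$$
is injective, because its first component is the isomorphism of Shapiro's lemma.
\end{proof}

\section{Computation of \texorpdfstring{$\Hb(X)$}{the unramified quotient} for a del Pezzo surface of degree at least 5}

The following lemma is classical.

\begin{lem}\label{hexagon}
Let $X$ be a del Pezzo surface of degree $6$ over $k$.

(1) Over some extension of degree $1$ or $2$, $X$ is birational to a del Pezzo surface of degree $9$.

(2) Over some extension of degree $1$ or $3$, $X$ is birational to a del Pezzo surface of degree $8$ and index at most $2$.
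\end{lem}

\begin{proof}
The six exceptional curves of $X_{\bk}$ form a hexagon \cite[\S2.4]{VA}. The group $\Gamma_k$ permutes its two triples of
disjoint sides, and its three pairs of opposite sides. So some triple is Galois-stable over an extension of degree $1$ or $2$, and
some pair over an extension of degree $1$ or $3$. Contracting the triple gives (1). Contracting the pair gives (2), since the image of the pair
is a zero-cycle of degree $2$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a del Pezzo surface of degree $\geq5$ over $k$. If $\deg(X)=8$, $I(X)=4$ and $\theta_X=0$, then $\Hb(X)\cong\BZ/2$.
In all other cases $\Hb(X)=0$.
\end{thm}

\begin{proof}
If $X(k)\neq\emptyset$, then $X$ is $k$-rational and $\Hb(X)=0$. Assume that $X(k)=\emptyset$, so that Theorem \ref{classical}\,(2) applies.

Suppose that $\deg(X)$ is $8$ or $9$. By \eqref{index}, $I(X)\leq4$. By Proposition \ref{proper}, $\Hb(X)=0$ unless $I(X)=4$.
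If $I(X)=4$, then $\deg(X)=8$, and we may take $z=c_2(T_X)$ in that proposition. The group then has order $1$ or $2$.
It has order $2$ exactly when $\cl(z\otimes\frac12)=0$, that is, when $\theta_X=0$.

Suppose that $\deg(X)=6$. By the cases already treated and birational invariance, $\Hb(X_L)=0$ for each of the two extensions $L$ of
Lemma \ref{hexagon}. Restriction and corestriction show that $\Hb(X)$ is killed by $2$ and by $3$, so it is zero.
\end{proof}

In particular, if $k$ has cohomological dimension at most $3$, then $\Hb(X)\cong\BZ/2$ for \emph{every} del Pezzo surface of degree $8$ and index $4$.
This yields a counterexample to \cite[Th\'eor\`eme 1.1]{Cao}.

\begin{exam}\label{counter}
Let $K=\BC(t,x,y)$. Let $\sigma$ be the involution of $K$ over $\BC$ that sends $t$ to $1-t$ and exchanges $x$ and $y$, and let $k=K^\sigma$.
Let $C$ be the conic over $K$ attached to the quaternion algebra $(t,x)$, and let $X=R_{K/k}C$.
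Then $X$ is a del Pezzo surface of degree $8$ over $k$ which is not a product of two conics, and $\Hb(X)\cong\BZ/2$.
\end{exam}

\begin{proof}
The group $\Gamma_k$ exchanges the two rulings, so $X$ is not a product of conics. The field $k$ has transcendence degree $3$ over $\BC$, so
its cohomological dimension is at most $3$ \cite[II.4.2]{Se}, and $\theta_X=0$. It remains to check that $I(X)=4$.

The conic $C^\sigma$ is attached to $(1-t,y)$. The residue field of any closed point of $X_K=C\times_KC^\sigma$ therefore splits
$B=(t,x)\otimes_K(1-t,y)$. As $-1$ is a square, an Albert form of $B$ is
$$\langle t,\,1-t\rangle\perp x\langle1,\,t\rangle\perp y\langle1,\,1-t\rangle.$$
The three binary forms are anisotropic over $\BC(t)$, because $t(1-t)$, $t$ and $1-t$ are not squares there.
By Springer's theorem \cite[VI.1.9]{Lam}, the whole form is anisotropic over $\BC(t)((x))((y))$, and hence over $K$.
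By Albert's theorem \cite[III.4.8]{Lam}, $B$ is a division algebra, of degree $4$. So every zero-cycle on $X_K$, and hence on $X$, has degree
divisible by $4$. By \eqref{index}, $I(X)=4$.
\end{proof}

Cao's applications \cite[Corollaire 5.6 and Proposition 5.7]{Cao} use his main theorem only through his Corollaire 5.5, which remains true:

\begin{cor}\label{six}
If $k$ has no anisotropic quadratic form of dimension $6$, then $\Hb(X)=0$ for every del Pezzo surface $X$ of degree $\geq5$ over $k$.
\end{cor}

\begin{proof}
It suffices to show that $I(X)\leq2$ for a twisted form $X$ of $\BP^1\times\BP^1$. Write $X=R_{K/k}C$, now allowing $K=k\times k$, and let $Q$ be
the quaternion $K$-algebra of $C$. We may assume that no simple factor of $Q$ is split, since otherwise $X$ has a point of degree at most $2$.
The pure quaternions form a $k$-vector space of dimension $6$. On it, $q\mapsto q^2 \bmod k$ is a quadratic form with values in the
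one-dimensional quotient of $K$ by $k$. So there is a pure quaternion $q\neq0$ with $q^2=a\in k$. By our assumption $a\neq0$.
Then $Q\otimes_kk(\sqrt a)$ is split, and $X$ has a point over $k(\sqrt a)$.
\end{proof}

\section{Appendix: comparison with Cao's computation}

Nothing above depends on this section. Let $X=R_{K/k}C$, with $K$ a field and $X(k)=\emptyset$. Cao studies a differential
$$d(2)\colon\ \BZ=CH^2(X_{\bk})^{\Gamma_k}\to H^2(k,\Pic(X_{\bk})\otimes\bk^\times)\cong\Br(K).$$
In the proof of \cite[Proposition 4.5]{Cao}, the element $2\,d(2)(1)$ is obtained as the image of
$d(2)_K(1)\in\Br(K)\oplus\Br(K)$ under the transfer $(a,b)\mapsto a+\sigma(b)$.
The element $d(2)_K(1)$ is there taken to be $([C],[C])$. This leads to the conclusion that $d(2)(1)$ has order $4$ whenever $[C]\neq[C^\sigma]$.

But formula (4.1) of \cite{Cao}, applied to $X_K=C\times_KC^\sigma$, gives $d(2)_K(1)=([C^\sigma],[C])$.
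The transfer of this element is $2[C^\sigma]=0$, so $d(2)(1)$ always has order $2$.
With this value, when $I(X)=4$, the exact sequences of \cite[Proposition 3.3]{Cao} give
$$0\to\Hb(X)\to\BZ/2\to H^4(k,\QZ(2)).$$
Once this step is corrected, Cao's method thus gives a second proof that $\Hb(X)\cong\BZ/2$ in Example \ref{counter}.

\end{document}
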